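\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\mpl}{M_{Pl}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Radiation Pressure and Electroweak Baryogenesis\\ in a Cold Universe}

\vspace{8mm}
{\bf ABSTRACT}
\end{center}

We examine whether evaporating primordial black holes can restore the electroweak symmetry in a plasma whose temperature $T_U$ is far below the electroweak scale. Hawking quanta deliver as much radial momentum as energy, and we find that this momentum reverses the usual picture. During steady evaporation an ideal plasma is nowhere hotter than $T_U$, moves no faster than one third of the speed of light, and is expelled from a cavity around the hole. Diffusion and viscosity do not bring back an extended hot region. For any luminosity history, outflowing plasma at temperature $T$ must have rapidity at least $\sqrt3\ln(T/T_U)$. To leading order in the ratio of the stopping length to the cavity radius, this limits the temperature reached in the final explosion to about $10\,T_U$. For $T_U\le10\gev$ the baryon asymmetry generated in the outflow is then below $10^{-15}$, whatever the source of CP violation. We assume spherical symmetry and outward flow. The later collapse of the cavity is only estimated.

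\section{Introduction}

Baryon number violation in the Standard Model switches off soon after the electroweak crossover at $T_{ew}\simeq160\gev$. Rangarajan, Sengupta and Srivastava \cite{RSS} proposed that it is switched on again near evaporating primordial black holes. In their scenario the Hawking radiation heats the surrounding plasma above $T_{ew}$, and baryons are made as this plasma streams away and cools. They obtained a sufficient asymmetry for ambient temperatures $T_U=1\gev$ and $10\gev$. The most recent form of the idea \cite{V,K} uses the shock launched by the final explosion of the hole, and is argued to operate for $1\gev\lesssim T_U\lesssim140\gev$.

Both forms rest on the expectation that absorbing radiation makes a plasma hotter. In this paper we test that expectation against momentum conservation. A Hawking quantum travels many horizon radii before it is stopped. By then it moves radially, so the plasma receives one unit of outward momentum with each unit of energy. In a relativistic plasma this push is a leading order effect. Moreover, the temperature of such a plasma is fixed by its pressure, so a region which the radiation holds at low pressure is a cold region.

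A useful feature of the argument is that it requires little knowledge of how the radiation thermalizes. Our steady state results hold for any absorption law. So does our relation between the temperature and the speed of a time dependent outflow. A stopping length is needed only to bound the peak temperature of the explosion, and it enters through its fifth root.

The calculation has three steps. In Section 2 we treat steady evaporation, which accounts for nearly all of the mass of the hole, and show that it produces a cold cavity. In Section 3 we drop the steady state assumption and bound the temperature during the explosion. In Section 4 we obtain constraints on the baryon asymmetry and on $T_U$. Section 5 lists what remains open.

We now comment on earlier work. Diffusive hot spots were studied in refs.~\cite{nagatani,DH,He,He2} and are used in refs.~\cite{gunn,kim}, among others. The authors of ref.~\cite{RSS} noticed that such a profile is not in hydrostatic equilibrium and replaced it by a bulk flow, leaving the role of viscosity open. Ref.~\cite{V} found that advection dominates diffusion and followed the explosion hydrodynamically. There the initial fireball temperature is obtained by converting the injected energy into heat within one stopping length. The viscous winds of ref.~\cite{kapusta} start from a fluid that is already thermal near the horizon. Like ref.~\cite{V}, we assume that the quanta leave the horizon region freely, as found in refs.~\cite{MCP,He2}.

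Several of our tools come from other subjects. Radiation pressure is known to hollow out H\,II regions \cite{draine}. The wall of our cavity obeys the same jump conditions as the termination shock of a pulsar wind \cite{pulsar}. Bounding Riemann invariants along sound rays is a standard method \cite{CCS,ST}, which has been applied to spherical outflows without sources \cite{chen}. What we add is the observation that radial radiation has the right sign for such bounds, and the temperature limits which follow from it.

\section{Formation of the cavity}

A black hole of mass $M_{bh}$ has temperature, luminosity and remaining lifetime
\begin{equation}
T_{bh}=\frac{\mpl^2}{8\pi M_{bh}},\qquad
L=\frac{\alpha\mpl^4}{M_{bh}^2},\qquad
\Delta=\frac{M_{bh}^3}{3\alpha\mpl^4}.
\label{bh}
\end{equation}
Here $\mpl=1.22\times10^{19}\gev$, and $\alpha\simeq4.2\times10^{-3}$ for the Standard Model \cite{V}. The plasma carries no appreciable conserved charge. Its pressure is $p=\rho/3=\pi^2g_*T^4/90$, its enthalpy is $w=4p=Ts$, and its sound speed is $c_s=1/\sqrt3$. As in ref.~\cite{RSS} we take $g_*=100$ and assume spherical symmetry. All lengths of interest lie far between the Schwarzschild and Hubble radii, so we work in flat space.

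The momentum flux of the radiation equals the ambient pressure $p_U$ at the radius
\begin{equation}
r_c=\left(\frac{L}{4\pi p_U}\right)^{1/2}\propto\Delta^{-1/3}.
\label{rc}
\end{equation}
The flow can be regarded as steady while $\Delta\gg r_c$. We label by $f$ the moment at which $\Delta=r_c$. With $T_U$ in GeV, eqns.~(\ref{bh}) and (\ref{rc}) give
\begin{equation}
M_f=3.9\times10^{27}\,T_U^{-1/2}\gev,\qquad
r_f=2.1\times10^{8}\,T_U^{-3/2}\gev^{-1}.
\label{final}
\end{equation}
For holes which expire at $T_U=1\gev$ or $10\gev$, $M_f$ is about $10^{-3}$ of the initial mass.

We first treat the plasma as an ideal fluid. If it absorbs a power $q\ge0$ per unit volume from radial massless quanta, then
\begin{equation}
\partial_\mu T^{\mu\nu}=q\,(1,\hat{\bf r}).
\label{source}
\end{equation}
We leave $q$ arbitrary. Let $v$ be the radial velocity and $\gamma$ the Lorentz factor. The energy and the radial momentum which the plasma carries through a sphere per unit time are
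\begin{equation}
\ell=4\pi r^2w\gamma^2v,\qquad \Pi=4\pi r^2\,(w\gamma^2v^2+p).
\end{equation}
In a steady state eqn.~(\ref{source}) reads
\begin{equation}
\frac{d\ell}{dr}=4\pi r^2q,\qquad
\frac{d\Pi}{dr}=\frac{d\ell}{dr}+8\pi rp .
\label{steady}
\end{equation}
Both $\ell$ and $\Pi$ would be continuous across a standing shock. The hole emits no thermalized plasma, so $\ell(0)=0$, while $\Pi(0)\ge0$. It follows that $\ell\ge0$ and $\Pi\ge\ell$ at all radii. Where $\ell>0$ we have
\begin{equation}
\Pi-\ell=\ell\,\frac{(1-v)(1-3v)}{4v},
\label{third}
\end{equation}
and therefore $v\le1/3$. The flow is subsonic everywhere, and so it contains no standing shock.

Next consider the entropy flux $S=4\pi r^2s\gamma v$, in terms of which $\ell=\gamma TS$. The plasma receives heat at the rate $q\gamma(1-v)$ in its rest frame, so $dS/dr=(d\ell/dr)\,\gamma(1-v)/T$. Differentiating $\ell=\gamma TS$ we get
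\begin{equation}
S\,\frac{d(\gamma T)}{dr}=\frac{v}{1+v}\,\frac{d\ell}{dr}\ \ge0 .
\label{bern}
\end{equation}
In an inner region with $\ell=0$, eqn.~(\ref{steady}) shows that $T$ is constant. Thus $\gamma T$ never decreases outward, and it tends to $T_U$ at infinity. We conclude that, for every absorption law,
\begin{equation}
0\le v\le\frac13,\qquad T\le T_U\sqrt{1-v^2}.
\label{cold}
\end{equation}
A steadily evaporating black hole does not heat any part of an ideal plasma above the ambient temperature.

Eqn.~(\ref{cold}) also limits where the radiation can be stopped. It gives $w\gamma^2v\le4p_Uv(1-v^2)\le\frac{32}{27}p_U$. The fraction of the luminosity absorbed within the radius $r$ then obeys
\begin{equation}
\frac{\ell(r)}{L}\le\frac{32}{27}\,\frac{r^2}{r_c^2}.
\label{transp}
\end{equation}
However short the stopping length may be in the ambient plasma, the region $r\ll r_c$ has to become transparent. If the absorption takes place in a thin layer, the solution is explicit. There is an empty cavity of radius $R=(27/32)^{1/2}r_c$. The plasma leaves its wall with $v=1/3$, and further out
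\begin{equation}
v(1-v^2)=\frac{r_c^2}{4r^2},\qquad T=T_U\sqrt{1-v^2}.
\end{equation}
This solution saturates eqns.~(\ref{cold}) and (\ref{transp}) at the wall.

The bulk flows of ref.~\cite{RSS} begin at $v=0.5$ or $0.8$ and $T\sim10^5\gev$. By eqn.~(\ref{third}), they carry less radial momentum than free Hawking radiation brings in.

We now show that diffusion and viscosity do not rescue the hot region. Let $j$, $P_r$ and $P_\perp$ be the energy flux, the radial stress and the tangential stress of the whole system, including the quanta which have not yet thermalized. In a steady state $(r^2j)'=0$ and $(r^2P_r)'=2rP_\perp$, whatever the microphysics. The quantity $h=P_r-j$ therefore satisfies
\begin{equation}
\frac{dh}{dr}=\frac2r\,(P_\perp-h).
\label{mono}
\end{equation}
In place of a transport equation we assume only that the anisotropy of the stress does not exceed the outward flux,
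\begin{equation}
P_r-P_\perp\le j .
\label{outflow}
\end{equation}
This condition is additive. It is obeyed by each of the following components.
\begin{itemize}
\item A diffusing plasma has $P_r=P_\perp$ and $j\ge0$.
\item An outflowing viscous fluid with radial shear stress $\chi$ has $P_r-P_\perp=vj+3\chi/2$. It obeys eqn.~(\ref{outflow}) as long as $3\chi/2\le(1-v)j$, which includes the ideal case.
\item Massless quanta with intensity $I(z)$, where $z$ is the cosine of the angle to the outward direction, have $j-P_r+P_\perp\propto\int I(z)(1-z)(1+3z)\,dz$. The weight has zero integral and changes sign only at $z=-1/3$. The condition thus holds for any outward beam, and for any $I(z)$ which does not decrease with $z$.
\end{itemize}

Eqn.~(\ref{outflow}) is the statement that $P_\perp\ge h$. By eqn.~(\ref{mono}), $h$ increases to its ambient value $p_U$, so that $P_\perp-h\ge\max(P_\perp-p_U,0)$. Let $r_0$ be a radius inside which the quanta stream freely, and suppose that $h(r_0)\ge-\delta$. Integrating eqn.~(\ref{mono}) we obtain
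\begin{equation}
\int_{r_0}^\infty\max(P_\perp-p_U,\,0)\,\frac{dr}{r}\ \le\ \frac{p_U+\delta}{2}.
\label{general}
\end{equation}
For radial massless quanta $\delta=0$. The finite size of the hole gives $\delta\sim27\alpha/(4\pi r_0^4)$, which is only $10^{-3}p_U$ even at $r_0=1/T_U$, and we neglect it.

The radii at which the tangential pressure reaches that of a plasma at $T_1>T_U$ thus occupy a total range
\begin{equation}
\int\frac{dr}{r}\le\frac{1}{2\,[(T_1/T_U)^4-1]}.
\end{equation}
For $T_1=100\gev$ this is $5\times10^{-9}$ at $T_U=1\gev$ and $5\times10^{-5}$ at $T_U=10\gev$. Even a 20\% excess in temperature cannot extend over a factor of two in radius. The diffusive profiles of refs.~\cite{RSS,nagatani,DH,He} fall as $r^{-1/3}$ over many decades and obey eqn.~(\ref{outflow}). They are therefore incompatible with momentum conservation.

It is natural to ask how much of the momentum is needed. Return to the ideal fluid and replace the source in eqn.~(\ref{source}) by $q(1,\mu\hat{\bf r})$, with $0\le\mu\le1$. Then $\Pi\ge\mu\ell$. The ratio $\Pi/\ell=(1+3v^2)/4v$ has its minimum, $\sqrt3/2$, at $v=c_s$. For $\mu>\sqrt3/2$ a flow which starts subsonically can never reach the sound speed. The factor $v/(1+v)$ in eqn.~(\ref{bern}) becomes $\gamma^2v(\mu-v)\ge0$, and we again find $T\le T_U$.

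This threshold is sharp. For $\mu<\sqrt3/2$, deposit the energy in a thin shell of radius $r_1\ll r_c$ around a static core of pressure
\begin{equation}
p_1=\left(\frac{\sqrt3}{2}-\mu\right)\frac{L}{4\pi r_1^2}.
\end{equation}
Across the shell $\Pi/\ell$ falls from infinity to $\sqrt3/2$. The plasma leaves at the sound speed and continues as a supersonic wind, which a standing shock joins to the ambient medium. The core can be made as hot as we like by reducing $r_1$. Hot cores therefore exist for the pure heat source, $\mu=0$, but not for Hawking radiation, $\mu=1$.

\section{Heating during the final explosion}

We now allow an arbitrary time dependence in eqn.~(\ref{source}). We consider piecewise smooth ideal flows with finitely many shocks, each satisfying the usual entropy condition. Any plasma present at $r=0$ is at rest there, and the rapidity is finite at the edge of any cavity.

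Our main physical assumption is that the plasma moves outward, $v\ge0$, for as long as it is irradiated. This was automatic in the steady state, and it is what one expects of a source whose luminosity only grows, but we have not proved it. The bounds below hold throughout the irradiated region. They also hold at later points, such as those on the outgoing blast wave, whose past sound cone contains no inflow.

Write $x=\ln(T/T_U)$ and $v=\tanh y$. The derivatives along the time and radial axes of the fluid rest frame are
\[
D=\cosh y\,\partial_t+\sinh y\,\partial_r,\qquad
\nabla=\sinh y\,\partial_t+\cosh y\,\partial_r .
\]
In that frame the plasma receives energy and momentum at the same rate, $qe^{-y}$. With $Q=qe^{-y}/w$, eqn.~(\ref{source}) becomes
\begin{equation}
3Dx+\nabla y=Q-\frac{2\sinh y}{r},\qquad Dy+\nabla x=Q .
\end{equation}
Define the Riemann invariants $A=\sqrt3\,x+y$ and $Z=\sqrt3\,x-y$. Multiplying the first equation by $c_s$, and adding or subtracting the second, we get
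\begin{align}
(D+c_s\nabla)A&=(1+c_s)\,Q-\frac{2c_s\sinh y}{r},\label{A}\\
(D-c_s\nabla)Z&=-(1-c_s)\,Q-\frac{2c_s\sinh y}{r}.\label{Z}
\end{align}
These operators differentiate along the outgoing and the ingoing sound rays respectively. Note the sign of $Q$ in eqn.~(\ref{Z}). Heating alone would contribute $+c_sQ$, but the push contributes $-Q$ and wins.

We also need the behavior at shocks. The relative velocity of the fluid on the two sides is given by \cite{LL}
\[
v_{12}^2=\frac{(p_2-p_1)(\rho_2-\rho_1)}{(\rho_1+p_2)(\rho_2+p_1)} .
\]
Denote the jumps from upstream to downstream by $[x]>0$ and $[y]$. For $\rho=3p$ this relation is
\begin{equation}
\sinh\big|[y]\big|=\frac{\sqrt3}{2}\sinh\big(2[x]\big)\ \ge\ \sinh\big(\sqrt3\,[x]\big),
\end{equation}
where the inequality holds because $\sinh\xi/\xi$ increases with $\xi$. Hence $Z$ drops across an outgoing shock, for which $[y]>0$. Likewise $A$ drops across an ingoing shock, for which $[y]<0$.

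Suppose that $Z\le0$ initially. This is true of the undisturbed plasma, and of every steady flow by eqn.~(\ref{cold}). If $Z>0$ at some later point, follow the ingoing sound ray from that point backward in time. By eqn.~(\ref{Z}), $Z$ does not decrease along the way. The ray cannot meet an ingoing shock, since rays of that family run into such a shock and never out of it. It crosses outgoing shocks from downstream to upstream, which raises $Z$. It cannot reach a cavity, because $Z>0$ and $y\ge0$ imply $T>T_U$. Nor can it come from $r=0$, where the plasma is at rest and ingoing rays move inward. It therefore arrives at the initial time with $Z>0$, which is a contradiction.

Thus, for any luminosity history and any absorption law,
\begin{equation}
Z\le0,\qquad\mbox{that is,}\qquad T\le T_U\left(\frac{1+v}{1-v}\right)^{1/(2\sqrt3)} .
\label{main}
\end{equation}
Plasma at rest is never hotter than $T_U$, so the radiation cannot prepare a static fireball. To reach $T_{ew}$ from $T_U=1\gev$ or $10\gev$, the plasma must have $\gamma>3000$ or $\gamma>60$ respectively.

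To bound $T$ itself we must know how quickly the radiation can be absorbed. A hard quantum loses its energy through collinear splittings, at a rate suppressed by the Landau--Pomeranchuk--Migdal effect. In a plasma at rest the stopping length is \cite{He,V}
\begin{equation}
\lambda(T,T_{bh})=\frac{T_{bh}^{1/2}}{\eta\,T^{3/2}} .
\label{lpm}
\end{equation}
For quarks, eqn.~(38) of ref.~\cite{V} corresponds to $\eta\simeq6\alpha_s^2$, or $0.1$--$0.2$ at the temperatures of most interest. We use eqn.~(\ref{lpm}) only as an upper limit on the absorption. That is, we assume that the power absorbed per unit volume in the fluid frame is at most the \emph{unattenuated} flux in that frame divided by $\lambda$. The value $\eta=1$ leaves room for gluons, for the logarithmic growth of $\eta$ with energy, and for the peak in the deposition rate of the cascade \cite{BIM}.

The unattenuated flux is $F=L(u)/4\pi r^2$, where $u=t-r$ is the retarded time. From here on $r_c$, $T_{bh}$ and $\Delta$ are also functions of $u$. In the fluid frame the flux is $Fe^{-2y}$, and the energies of the quanta are reduced by $e^{-y}$. Using $F/w_U=r_c^2/4r^2$, our assumption becomes
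\begin{equation}
Q\le\frac{r_c^2}{4r^2\,\lambda(T_U,T_{bh})}\;e^{-5x/2-3y/2}.
\label{Q}
\end{equation}
Let $\lambda_f$ be the value of $\lambda(T_U,T_{bh})$ at $M_{bh}=M_f$. Eqn.~(\ref{final}) gives
\begin{equation}
\frac{r_f}{\lambda_f}=5.4\times10^3\,\eta\left(\frac{T_U}{1\gev}\right)^{-1/4}.
\label{ratio}
\end{equation}
The absorbing layer is therefore thin compared with the cavity.

We next show that the cavity survives until the end. This is the one step which we take only to leading order in $\lambda/r_c$. Let the wall have radius $R$ and rapidity $Y$. In its rest frame the radiation brings in equal fluxes $Fe^{-2Y}$ of energy and momentum, and the plasma must carry both away. As in eqn.~(\ref{third}), the plasma leaves with relative speed $1/3$, and its pressure is $\frac23Fe^{-2Y}$. Hence, just outside the wall,
\begin{equation}
e^{2y}=2e^{2Y},\qquad p\,e^{2y}=\frac43F .
\end{equation}
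Eqn.~(\ref{main}) says that $p\le p_Ue^{4y/\sqrt3}$. It follows that $e^{2y}\ge(4F/3p_U)^\nu$, with $\nu=2\sqrt3-3$. Since $dR/du=(e^{2Y}-1)/2$, we find
\begin{equation}
\frac{dR}{du}\ge\frac14\left(\frac{4r_c^2}{3R^2}\right)^{\nu}-\frac12 .
\end{equation}
For $R\le0.4\,r_c$ the right side exceeds $0.168$. On the other hand, $d(0.4\,r_c)/du=0.4\,r_c/3\Delta$ is less than $0.134$ while $\Delta\ge r_f$. A wall which starts from the steady position $0.92\,r_c$ therefore cannot be overtaken by the radius $0.4\,r_c$ before $\Delta=r_f$. Afterwards it cannot fall below $0.4\,r_f$. The plasma is thus confined to
\begin{equation}
r\ge0.4\,\min(r_c,r_f).
\label{cavity}
\end{equation}
The layer ceases to be thin compared with $\Delta$ when $\Delta\sim\lambda$. In the short time which then remains, the wall can retreat only by a distance of order $\lambda$.

We can now integrate eqn.~(\ref{A}). We start from the steady flow at an early time, with $\Delta$ much larger than $r_f$ but much smaller than the age of the Universe. Define
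\begin{equation}
a=\frac{5}{2\sqrt3},\qquad \epsilon=\frac32-a=0.0566,\qquad W=e^{aA}.
\end{equation}
Since $2\sqrt3\,x=A+Z\le A$, we have $(T/T_U)^5\le W$. The exponential in eqn.~(\ref{Q}) equals $e^{-\epsilon y}/W$.

Measure lengths in units of $r_f$. Then $r_c=\Delta^{-1/3}$ and $\lambda(T_U,T_{bh})=\lambda_f\Delta^{-1/6}$. Let $\sigma$ parametrize an outgoing sound ray, with $d/d\sigma=D+c_s\nabla$. Dropping the last term of eqn.~(\ref{A}), which is not positive, we get
\begin{equation}
\frac{dW}{d\sigma}\le\frac{a(1+c_s)}{4}\,\frac{r_f}{\lambda_f}\;\frac{e^{-\epsilon y}}{\Delta^{1/2}\,r^2}.
\label{W}
\end{equation}
Along the same ray,
\begin{equation}
\frac{du}{d\sigma}=(1-c_s)\,e^{-y},\qquad
\frac{dr}{d\sigma}=\sinh y+c_s\cosh y\ge c_s\,e^{y}.
\label{ray}
\end{equation}
Followed backward, the ray meets only ingoing shocks, across which $W$ drops in the forward direction. It ends either on the edge of the cavity, where $W=0$, or at the initial time, where eqn.~(\ref{cold}) gives $W\le2^{a/2}<2$. It remains to bound $J=\int e^{-\epsilon y}\Delta^{-1/2}r^{-2}\,d\sigma$, which we split at $\Delta=1$.

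For $\Delta\ge1$, eqn.~(\ref{cavity}) gives $\Delta^{-1/2}\le\min\{1,(r/0.4)^{3/2}\}$. Eqn.~(\ref{ray}) gives $d\sigma\le\sqrt3\,dr$. This part of $J$ is at most
\begin{equation}
\sqrt3\left[\int_0^{0.4}\frac{dr}{0.4^{3/2}\,r^{1/2}}+\int_{0.4}^\infty\frac{dr}{r^2}\right]=7.5\sqrt3<13 .
\end{equation}

For $\Delta<1$ we put $\theta=(1+\epsilon)/2=0.5283$. Eqn.~(\ref{ray}) implies
\[
e^{-\epsilon y}\le\left(\frac{1}{1-c_s}\frac{du}{d\sigma}\right)^{\theta}\left(\frac{1}{c_s}\frac{dr}{d\sigma}\right)^{1-\theta}.
\]
By H\"older's inequality, and since $r\ge0.4$, this part of $J$ is at most
\begin{equation}
\left[\int_0^1\frac{\Delta^{-1/(2\theta)}\,d\Delta}{1-c_s}\right]^{\theta}
\left[\int_{0.4}^\infty\frac{r^{-2/(1-\theta)}\,dr}{c_s}\right]^{1-\theta}
=(44.2)^\theta(10.4)^{1-\theta}<22.4 .
\end{equation}
The first integral converges because $2\theta>1$. The divergence of the luminosity at the end of the evaporation therefore needs no cutoff.

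Adding the two parts, and using $a(1+c_s)/4<0.57$, we obtain
\begin{equation}
\left(\frac{T}{T_U}\right)^5\le2+21\,\frac{r_f}{\lambda_f}.
\label{peak}
\end{equation}
With eqn.~(\ref{ratio}) this becomes
\begin{equation}
T\le T_{max}\simeq10.3\;\eta^{1/5}\left(\frac{T_U}{1\gev}\right)^{19/20}\gev .
\label{Tmax}
\end{equation}
For $\eta=1$ we get $T_{max}\simeq10\gev$ at $T_U=1\gev$, and $T_{max}\simeq92\gev$ at $T_U=10\gev$. In deriving eqn.~(\ref{peak}) we ignored both the attenuation of the radiation and the spherical dilution of the wave, so we do not expect this limit to be reached.

\section{Constraints on the baryon asymmetry}

Write the sphaleron rate per unit volume as $k(T)\,T^4$. Between $130\gev$ and the crossover, lattice calculations give \cite{DRT}
\begin{equation}
\ln k=0.83\,\frac{T}{1\gev}-147.7 .
\end{equation}
We extend this fit to lower temperatures. Doing so overestimates the rate, because the barrier $E_{sph}/T$ grows faster than linearly as $T$ falls.

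To avoid any assumption about CP violation, we let every transition create three baryons, and we neglect wash-out. We also make a generous allowance for the heated volume. The rest frame energy density of the plasma cannot exceed $T^{00}$. If the black holes do not dominate the Universe, as in ref.~\cite{RSS}, the spatial average of $T^4$ is then at most $2T_U^4$. The explosion lasts for much less than the age of the Universe, $t_U\simeq0.3\,g_*^{-1/2}\mpl/T_U^2$, and before it the plasma is not heated at all. The asymmetry made in the outflows therefore satisfies
\begin{equation}
\frac{|n_B|}{s}\le\frac{6\,k(T_{max})\,T_U^4\,t_U}{s}\simeq5\times10^{16}\,k(T_{max})\,\frac{1\gev}{T_U}.
\end{equation}
For $\eta=1$ we find
\begin{equation}
\frac{|n_B|}{s}\lesssim
\begin{cases}
2\times10^{-44}, & T_U=1\gev,\\
5\times10^{-16}, & T_U=10\gev .
\end{cases}
\end{equation}
The observed value is $8.7\times10^{-11}$. Our limit stays below it for $\eta$ up to $2$ at $T_U=10\gev$, and up to $10^5$ at $T_U=1\gev$. Thus neither benchmark of ref.~\cite{RSS} can supply the observed asymmetry, even with maximal CP violation.

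Mechanisms which need a phase boundary require $T_{max}\ge T_{ew}$. By eqn.~(\ref{Tmax}) this means
\begin{equation}
T_U\gtrsim18\;\eta^{-4/19}\gev .
\end{equation}
For the stopping length used in refs.~\cite{V,K}, $\eta\simeq0.2$, the limit is about $25\gev$. The lower end of the window quoted in ref.~\cite{K} is $1\gev$.

The yield found in ref.~\cite{K} is largest for explosions soon after the crossover, and we do not exclude symmetry restoration there. However, the fireball in that calculation is placed within one stopping length of the hole. By eqns.~(\ref{ratio}) and (\ref{cavity}) this region is empty at the time of the explosion. The yield at these higher temperatures should therefore be recomputed for radiation striking the wall of a cavity.

\section{Conclusion}

We have included the momentum of Hawking radiation in the dynamics of the plasma around a primordial black hole. During steady evaporation the hole is surrounded by a cavity and by plasma colder than the rest of the Universe. Eqn.~(\ref{cold}) is exact for an ideal fluid, and eqn.~(\ref{general}) holds for any transport mechanism which obeys eqn.~(\ref{outflow}). These results also bear on the other proposed uses of diffusive hot spots, such as monopole production \cite{DH} and late sphaleron conversion of a lepton asymmetry \cite{He,gunn}.

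During the explosion an ideal outflow obeys eqn.~(\ref{main}) exactly. The peak temperature (\ref{Tmax}) relies in addition on the absorption limit (\ref{Q}) and on the thinness of the absorbing layer. Under these assumptions the outflow from an isolated black hole cannot generate the baryon asymmetry at $T_U\le10\gev$.

Our bounds do not cover the refilling of the cavity after the hole has gone. The flow is then inward, and it may focus. We can give only an estimate of this effect. With $\beta=\sqrt3-1$, eqn.~(\ref{Z}) gives
\[
(D-c_s\nabla)(Z+\beta\ln r)\le-\beta c_s\,e^y/r
\]
for either sign of $v$. At a time $t$ after the inflow begins, plasma which is at rest or falling inward therefore has $T\le T_U(1+t/r)^{1-c_s}$. It can reach $130\gev$ only within $r\simeq t\,(T_U/130\gev)^{2.37}$. For $t\sim r_f$, such a sphere holds about $10^{-12}$ of the entropy released by the hole at $T_U=1\gev$, and about $10^{-8}$ at $T_U=10\gev$. This suggests that the collapse is unimportant for baryogenesis, but we have not controlled the rebound.

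Several other questions remain. We have not studied the stability of the wall against nonspherical perturbations, or nonthermal baryon number violation at the horizon \cite{deluca}. The threshold $\mu=\sqrt3/2$ shows that hot regions could return if the energy reached the plasma in slow, long lived particles. Finally, a numerical solution of eqn.~(\ref{source}) would determine how far below eqn.~(\ref{Tmax}) the true peak temperature lies, and hence how much of the range between $25\gev$ and the crossover is available for baryogenesis.

\end{document}
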